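\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,xcolor}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title{Entropy of Affine Signed Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
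The \emph{entropy} of an affine signed permutation $w$ of rank $n$ is $\sum_{i=1}^n(w(i)-i)^2$. Chapelier-Laget, Gerber, Jacon, and Lecouvey conjectured that entropy is universal in type $C$, and they proved this when $2n+1$ is prime. We prove their conjecture. More precisely, we show that for every $n\geq 1$, the possible entropies in rank $n$ are exactly the sums of $n$ squares. In particular, every nonnegative integer occurs when $n\geq 4$. Our main tool is a signed analogue of Hall's theorem on differences in abelian groups, which we establish for all abelian groups of odd prime-power order by computing the exact $p$-adic valuation of a permanent of character values.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A function with values in the nonnegative integers is called \emph{universal} if it attains every nonnegative integer. The oldest example is the sum of four squares. Granville and Ono \cite{GO} found another one when they proved that $t$-core partitions of every size exist for each $t\geq 4$. The size of a core is a special case of the \emph{atomic length} on an affine Weyl group, introduced by Chapelier-Laget and Gerber \cite{CG}. This suggests asking which other quadratic statistics on affine Weyl groups are universal.

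Chapelier-Laget, Gerber, Jacon, and Lecouvey \cite{CGJL} studied this question for the \emph{entropy} of an affine permutation, which is half the sum of the squares of its displacements over one period. In type $A$, they approach universality through a theorem of Hall \cite{Hall}: in an abelian group of order $h$, every sequence of $h$ elements with sum $0$ is the difference of two orderings of the group. They conjectured that entropy is also universal on the affine Weyl group of type $\tC_n$, and they proved this when $2n+1$ is prime \cite[Conjecture~5.1 and Section~5.2]{CGJL}. (One must assume $n\geq 4$, since $7$ is not a sum of three squares.) This leaves out almost all ranks, including the smallest one, $n=4$. The purpose of this article is to prove the conjecture in every rank and to develop the signed version of Hall's theorem that lies behind it.

\cref{sec:preliminaries} reviews affine signed permutations and translates the problem into one about \emph{half-systems} of an abelian group $G$ of order $2n+1$. These are sequences that contain one element from each pair $\{g,-g\}$ with $g\neq 0$.

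In \cref{sec:sparse}, we show by a greedy construction that every sequence in $G^n$ with at most $n/2+1$ nonzero entries is a difference of two half-systems (\cref{prop:sparse}). This holds for every $G$ of odd order.

In \cref{sec:prime_power}, we prove that if $|G|$ is a prime power, then \emph{every} sequence in $G^n$ is a difference of two half-systems (\cref{thm:signed_Hall}). We claim no novelty when $|G|$ is prime. The proof expresses a signed count of solutions as a permanent and then determines the $p$-adic valuation of that permanent. Reducing an additive problem to the nonvanishing of a permanent is a familiar strategy; see the work of Alon \cite{Alon} and of Dasgupta, K\'arolyi, Serra, and Szegedy \cite{DKSS}. The idea of expanding over set partitions and isolating a term of least valuation comes from Thomas's work on circulant determinants of prime-power size \cite{Thomas}. We then extend the result to sequences whose entries generate a $p$-subgroup of an arbitrary abelian group of odd order (\cref{cor:p_subgroup}).

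\cref{sec:entropy} combines these results to determine the set of entropies in every rank (\cref{thm:main}). \cref{sec:future} discusses some questions that remain open.

\section{Preliminaries}\label{sec:preliminaries}

Throughout the article, $n$ is a positive integer, $N=2n+1$, and $[n]=\{1,\ldots,n\}$. We write $\SSS_n$ for the symmetric group on $[n]$.

\subsection{Affine Signed Permutations}

An \dfn{affine signed permutation} of rank $n$ is a bijection $w\colon\ZZ\to\ZZ$ such that
\[w(i+N)=w(i)+N\quad\text{and}\quad w(-i)=-w(i)\]
for all $i\in\ZZ$. These bijections form a Coxeter group of type $\tC_n$ \cite[Section~8.4]{BB}, which we denote by $W_n$. An element $w\in W_n$ is determined by its \dfn{window} $[w(1),\ldots,w(n)]$. A sequence of $n$ integers is a window if and only if its entries, their negatives, and $0$ represent all $N$ residue classes modulo $N$.

The \dfn{displacement vector} of $w$ is $(w(1)-1,\ldots,w(n)-n)$. The \dfn{entropy} of $w$ is
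\begin{equation}\label{eq:entropy}
\Ent(w)=\frac12\sum_{i=1}^{N}(w(i)-i)^2=\sum_{i=1}^n(w(i)-i)^2,
\end{equation}
where the second equality holds because $w(N)=N$ and $w(N-i)=N-w(i)$.

\subsection{Half-Systems}

Let $G$ be an abelian group of order $N$, written additively. Since $N$ is odd, each $g\in G$ has a unique half $g/2$, and $g\neq -g$ unless $g=0$. A \dfn{class} of $G$ is a set $\{g,-g\}$ with $g\neq 0$. There are $n$ classes.

\begin{definition}
A \dfn{half-system} of $G$ is a sequence $u\in G^n$ with exactly one entry in each class. A sequence $y\in G^n$ is \dfn{realizable} if $y=u-v$ for some half-systems $u$ and $v$.
\end{definition}

Permuting or negating entries of a half-system produces another half-system. Hence, realizability is preserved when we permute or negate entries of $y$. The following lemma connects this notion with entropy.

\begin{lemma}\label{lem:dictionary}
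Let $y\in\ZZ^n$. If the reduction of $y$ modulo $N$ is realizable in $\ZZ/N\ZZ$, then there exists $w\in W_n$ whose displacement vector is obtained from $y$ by permuting the entries and changing some of their signs. In particular, $\Ent(w)=y_1^2+\cdots+y_n^2$.
\end{lemma}

\begin{proof}
Choose half-systems $u$ and $v$ of $\ZZ/N\ZZ$ with $u_i-v_i\equiv y_i\pmod N$ for all $i$. There are a permutation $\sigma\in\SSS_n$ and signs $\epsilon_i\in\{\pm1\}$ such that $\epsilon_iv_i\equiv\sigma(i)\pmod N$. Define
\[w(\sigma(i))=\sigma(i)+\epsilon_iy_i\qquad(i\in[n]).\]
Then $w(\sigma(i))\equiv\epsilon_iu_i\pmod N$. Because $u$ is a half-system, $[w(1),\ldots,w(n)]$ is the window of an element of $W_n$. Its displacement at $\sigma(i)$ is $\epsilon_iy_i$.
\end{proof}

\section{Sparse Sequences}\label{sec:sparse}

When $y$ has many zeros, we can build $u$ and $v$ one or two entries at a time.

\begin{proposition}\label{prop:sparse}
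Let $G$ be an abelian group of order $2n+1$. Every sequence $y\in G^n$ with at most $n/2+1$ nonzero entries is realizable.
\end{proposition}

\begin{proof}
Let $k$ be the number of nonzero entries of $y$. After negating some entries, we may assume that entries lying in the same class are equal. Split the indices of the nonzero entries into pairs and singletons so that the two entries in each pair are equal and so that the entries at different singletons lie in different classes.

We define $u_i$ and $v_i$ in stages. After each stage, the entries of $u$ defined so far will lie in distinct classes, and the entries of $v$ defined so far will lie in exactly the same classes. We call these classes \emph{occupied}.

First, for each singleton $i$, let
\[u_i=y_i/2\quad\text{and}\quad v_i=-y_i/2.\]
This occupies one class for each singleton, and these classes are distinct.

Next, we treat the pairs one at a time. Suppose $\{i,j\}$ is the next pair, and let $g=y_i=y_j$. At most $k-2$ classes are occupied. Let $U$ be the union of $\{0\}$ and the occupied classes, so that $|U|\leq 2k-3$. The number of elements $a\in G$ satisfying at least one of the conditions
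\[a\in U,\qquad a+g\in U,\qquad a+g=-a\]
is at most $2(2k-3)+1=4k-5\leq 2n-1$. Hence, we can choose $a\in G$ that satisfies none of them. Since $g\neq0$, the elements $a$ and $a+g$ lie in two different unoccupied classes. Let
\[(u_i,v_i)=(a+g,\,a)\quad\text{and}\quad(u_j,v_j)=(-a,\,-a-g).\]
Both differences equal $g$, and $u$ and $v$ each acquire one entry in each of these two classes.

Once all pairs have been treated, there are $n-k$ unoccupied classes and $n-k$ indices $i$ with $y_i=0$. Match these indices with these classes, and let $u_i=v_i$ be an element of the class matched with $i$. Then $u$ and $v$ are half-systems with $u-v=y$.
\end{proof}

\begin{example}
Let $n=7$ and $y=(2,1,1,1,0,0,0)$, so $N=15$. The two singletons, with entries $2$ and $1$, occupy the classes $\{1,-1\}$ and $\{7,-7\}$. For the remaining pair, we can take $a=2$. \cref{lem:dictionary} then yields the window $[-1,3,2,4,5,6,8]$, which has entropy $7$.
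\end{example}

\begin{example}\label{ex:nine}
Let $n=4$ and $y=(3,3,3,3)$, so $N=9$. The construction above would split the four classes into two pairs, each consisting of the class of some $a$ and the class of $a+3$. This is impossible because the class $\{3,-3\}$ belongs to no such pair. Nevertheless, $y$ is the difference of the half-systems $(4,7,1,6)$ and $(1,4,7,3)$. The corresponding window is $[4,-1,6,7]$, which has entropy $36$.
\end{example}

\section{Groups of Prime-Power Order}\label{sec:prime_power}

We now show that the number of nonzero entries is irrelevant when $N$ is a prime power.

\subsection{A Permanent}

In this subsection, $G$ is any abelian group of order $N$. The group of complex characters of $G$ also has odd order $N$. We can therefore choose characters $\chi_1,\ldots,\chi_n$ so that
\[1,\ \chi_1,\ \chi_1^{-1},\ \ldots,\ \chi_n,\ \chi_n^{-1}\]
lists each character exactly once. For $j\in[n]$ and $g\in G$, let
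\[s_j(g)=\chi_j(g)-\chi_j(-g)\quad\text{and}\quad c_j(g)=\chi_j(g)+\chi_j(-g).\]
For $y\in G^n$, consider the permanent
\[\Per(y)=\sum_{\sigma\in\SSS_n}\prod_{i=1}^nc_{\sigma(i)}(y_i).\]

\begin{lemma}\label{lem:criterion}
If $\Per(y)\neq0$, then $y$ is realizable.
\end{lemma}

\begin{proof}
For $u\in G^n$, let $S(u)=\det\bigl(s_j(u_i)\bigr)_{i,j\in[n]}$. This matrix has a zero row if some $u_i$ is $0$, and it has two proportional rows if $u_i=\pm u_{i'}$ for some $i\neq i'$. Thus, $S(u)=0$ unless $u$ is a half-system.

For $j,k\in[n]$, the character $\chi_j\chi_k$ is nontrivial, while $\chi_j\chi_k^{-1}$ is trivial if and only if $j=k$. Orthogonality of characters therefore gives
\[\sum_{g\in G}s_j(g+x)s_k(g)=\begin{cases}-Nc_j(x)&\text{if }j=k;\\0&\text{if }j\neq k\end{cases}\]
for every $x\in G$. Expanding both determinants, we find that
\[\sum_{v\in G^n}S(v+y)S(v)=\sum_{\sigma,\tau\in\SSS_n}\sgn(\sigma)\sgn(\tau)\prod_{i=1}^n\sum_{g\in G}s_{\sigma(i)}(g+y_i)s_{\tau(i)}(g)=(-N)^n\Per(y).\]
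If this number is nonzero, then there is some $v$ for which $v+y$ and $v$ are both half-systems.
\end{proof}

Our next task is to express $\Per(y)$ in terms of the signed zero-sum subsequences of $y$. For a nonempty set $B\subseteq[n]$, let
\[z_B=\Bigl|\Bigl\{\epsilon\in\{\pm1\}^B\Bigm|\sum_{i\in B}\epsilon_iy_i=0\Bigr\}\Bigr|\quad\text{and}\quad\mu_B=(-1)^{|B|-1}(|B|-1)!.\]
The involution $\epsilon\mapsto-\epsilon$ shows that $z_B$ is even. Note that $\mu_B$ is the sum of the signs of the permutations of $B$ that have a single cycle. Let $D_r=1\cdot3\cdots(2r-1)$, with $D_0=1$.

\begin{proposition}\label{prop:expansion}
For every $y\in G^n$, we have
\begin{equation}\label{eq:expansion}
\Per(y)=\sum_{\cB}(-1)^{r(\cB)}D_{r(\cB)}\prod_{B\in\cB}\mu_B\,N\,\frac{z_B}{2},
\end{equation}
where $\cB$ ranges over all (possibly empty) collections of pairwise-disjoint nonempty subsets of $[n]$ and $r(\cB)=n-\sum_{B\in\cB}|B|$. In particular, $\Per(y)$ is an integer.
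\end{proposition}

\begin{proof}
For a nonempty set $B\subseteq[n]$, let $P_B=\sum_{j=1}^n\prod_{i\in B}c_j(y_i)$. Given a function $f\colon[n]\to[n]$, the sum of the signs of the permutations $\sigma\in\SSS_n$ satisfying $f\circ\sigma=f$ is $1$ if $f$ is injective and is $0$ otherwise. Consequently,
\[\Per(y)=\sum_{\sigma\in\SSS_n}\sgn(\sigma)\sum_{\substack{f\colon[n]\to[n]\\ f\circ\sigma=f}}\ \prod_{i=1}^nc_{f(i)}(y_i).\]
The condition $f\circ\sigma=f$ says that $f$ is constant on each cycle of $\sigma$. Grouping permutations according to the underlying sets of their cycles, we obtain
\begin{equation}\label{eq:partitions}
\Per(y)=\sum_{\pi}\prod_{B\in\pi}\mu_BP_B,
\end{equation}
where $\pi$ ranges over the set partitions of $[n]$.

To compute $P_B$, sum the product $\prod_{i\in B}(\chi(y_i)+\chi(-y_i))$ over all characters $\chi$ of $G$. By orthogonality, the result is $Nz_B$. The trivial character contributes $2^{|B|}$, and the other characters together contribute $2P_B$. Hence,
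\begin{equation}\label{eq:power_sum}
P_B=N\frac{z_B}{2}-2^{|B|-1}.
\end{equation}

Substitute \eqref{eq:power_sum} into \eqref{eq:partitions}, and expand. Let $\cB$ be the collection of blocks for which we select the first term of \eqref{eq:power_sum}. The other blocks form an arbitrary set partition $\rho$ of the remaining $r=r(\cB)$ indices. The standard identity $\sum_{\sigma\in\SSS_r}\sgn(\sigma)t^{\mathrm{cyc}(\sigma)}=t(t-1)\cdots(t-r+1)$, where $\mathrm{cyc}(\sigma)$ is the number of cycles of $\sigma$, shows that their total contribution is
\[\sum_\rho\prod_{B\in\rho}\bigl(-2^{|B|-1}\mu_B\bigr)=2^r\sum_{\sigma\in\SSS_r}\sgn(\sigma)\left(-\tfrac12\right)^{\mathrm{cyc}(\sigma)}=2^r\prod_{i=0}^{r-1}\left(-\tfrac12-i\right)=(-1)^rD_r.\]
This proves \eqref{eq:expansion}.
\end{proof}

\subsection{Valuations}

Now assume $N=p^a$ for an odd prime $p$. Let $\nu$ denote the $p$-adic valuation, with $\nu(0)=\infty$. The term of \eqref{eq:expansion} indexed by the empty collection is $(-1)^nD_n$. When $a\geq2$, this term is divisible by $p$, so it does not suffice to reduce \eqref{eq:expansion} modulo $p$. The next lemma shows that the other terms are even more divisible.

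\begin{lemma}\label{lem:valuation}
If $r\geq0$ and $b\geq1$ are integers with $r+b\leq n$, then
\[\nu\bigl(D_r\,(b-1)!\,N\bigr)\geq\nu(D_{r+b})+1.\]
\end{lemma}

\begin{proof}
The quotient $D_{r+b}/D_r$ is a product of $b$ consecutive positive odd integers. They are all at most $2n-1$, so none of them is divisible by $p^a$. Because $p$ is odd, exactly one of any $p^e$ consecutive odd integers is divisible by $p^e$. Thus, the number of our $b$ factors that are divisible by $p^e$ is at most $\lceil b/p^e\rceil=1+\lfloor(b-1)/p^e\rfloor$. Summing over $e$ and using Legendre's formula, we get
\[\nu(D_{r+b})-\nu(D_r)\leq\sum_{e=1}^{a-1}\left(1+\left\lfloor\frac{b-1}{p^e}\right\rfloor\right)\leq a-1+\nu((b-1)!).\]
The result follows since $\nu(N)=a$.
\end{proof}

\begin{theorem}\label{thm:signed_Hall}
Let $G$ be an abelian group whose order $2n+1$ is a power of a prime $p$. For every $y\in G^n$, we have $\nu(\Per(y))=\nu(D_n)$. Consequently, every sequence in $G^n$ is a difference of two half-systems.
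\end{theorem}

\begin{proof}
Consider a nonempty collection $\cB=\{B_1,\ldots,B_t\}$ in \eqref{eq:expansion}. Let $r_0=r(\cB)$, and let $r_i=r_{i-1}+|B_i|$ for $i\in[t]$. Then $r_t=n$. By \cref{lem:valuation}, we have
\[\nu(\mu_{B_i}N)\geq\nu(D_{r_i})-\nu(D_{r_{i-1}})+1\]
for each $i\in[t]$. Add these $t$ inequalities, and recall that each $z_{B_i}/2$ is an integer. We find that the term indexed by $\cB$ has valuation at least $\nu(D_n)+t$. Hence, $(-1)^nD_n$ is the unique term of least valuation in \eqref{eq:expansion}, so $\nu(\Per(y))=\nu(D_n)$. In particular, $\Per(y)\neq0$, and \cref{lem:criterion} completes the proof.
\end{proof}

\cref{lem:dictionary,thm:signed_Hall} immediately imply the following corollary.

\begin{corollary}\label{cor:displacement}
If $2n+1$ is a prime power, then every vector in $\ZZ^n$ is, up to the order and the signs of its entries, the displacement vector of an element of $W_n$.
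\end{corollary}

\begin{remark}\label{rem:vanishing}
The permanent can vanish when $N$ is not a prime power. Let $G=\ZZ/15\ZZ$ and $y=(1,1,3,0,0,0,0)$. Since $c_j(0)=2$ for all $j$, the argument used to prove \eqref{eq:partitions} shows that $\Per(y)$ equals $2^4\cdot4!$ times
\[P_{\{1\}}P_{\{2\}}P_{\{3\}}-P_{\{1,2\}}P_{\{3\}}-P_{\{1,3\}}P_{\{2\}}-P_{\{2,3\}}P_{\{1\}}+2P_{\{1,2,3\}}.\]
By \eqref{eq:power_sum}, this expression is $-1+13-2-2-8=0$. On the other hand, $y$ is realizable by \cref{prop:sparse}. Thus, the converse of \cref{lem:criterion} is false.
\end{remark}

\subsection{Passing to Larger Groups}

The result of this subsection is not needed for \cref{thm:main}, but it shows that only the subgroup generated by the entries of $y$ needs to have prime-power order. We use two known facts about an abelian group $H$ of order $h$.
\begin{itemize}
\item If $b_1,\ldots,b_h\in H$ have sum $0$, then there are orderings $(x_1,\ldots,x_h)$ and $(x_1',\ldots,x_h')$ of $H$ such that $x_i-x_i'=b_i$ for all $i$. This is Hall's theorem \cite{Hall}.
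\item Say a sequence in $H$ is \dfn{balanced} if its sum can be made $0$ by negating some entries. If every sequence of length $d$ in $H$ has a nonempty balanced subsequence, then every sequence of length $h+d-1$ in $H$ has a balanced subsequence of length exactly $h$. This is a special case of a theorem of Grynkiewicz, Marchan, and Ordaz \cite{GMO}.
\end{itemize}
We may take $d=\lfloor\log_2h\rfloor+1$ in the second statement, since a sequence of this length has two different sets of indices with the same sum.

\begin{corollary}\label{cor:p_subgroup}
Let $G$ be an abelian group of order $2n+1$. If the entries of $y\in G^n$ generate a subgroup of prime-power order, then $y$ is realizable.
\end{corollary}

\begin{proof}
Let $H$ be this subgroup, and let $h=|H|$. We may assume $h\geq3$. Write $|G/H|=2q+1$, so that $n=qh+(h-1)/2$. Since $h$ is odd, we have $(h-1)/2\geq\lfloor\log_2h\rfloor$. Therefore, we can successively remove $q$ disjoint balanced subsequences of length $h$ from $y$. After negating some entries, we may assume that each of them has sum $0$.

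Let $g_1+H,\ldots,g_q+H$ be a half-system of $G/H$. By Hall's theorem, the $j$-th subsequence is a difference of two orderings of $H$. Adding $g_j$ to both orderings expresses it as a difference of two orderings of $g_j+H$. The cosets $g_1+H,\ldots,g_q+H$ together contain exactly one element from each class of $G$ that is not contained in $H$. By \cref{thm:signed_Hall}, the remaining $(h-1)/2$ entries of $y$ form a difference of two half-systems of $H$. Combining these pieces yields two half-systems of $G$ with difference $y$.
\end{proof}

\section{Universality of Entropy}\label{sec:entropy}

We can now determine the image of the entropy function in every rank.

\begin{theorem}\label{thm:main}
For every $n\geq1$, we have
\[\{\Ent(w)\mid w\in W_n\}=\{y_1^2+\cdots+y_n^2\mid y\in\ZZ^n\}.\]
In particular, entropy is universal on $W_n$ if and only if $n\geq4$. Moreover, if $n\geq4$, then every nonnegative integer is the entropy of an element of $W_n$ that fixes all but at most four elements of $[n]$.
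\end{theorem}

\begin{proof}
By \eqref{eq:entropy}, every entropy is a sum of $n$ squares. Conversely, let $K=y_1^2+\cdots+y_n^2$ for some $y\in\ZZ^n$. If $n\geq4$, then by Lagrange's four-square theorem, we may choose $y$ to have at most four nonzero entries.

If $n\leq5$, then $N\in\{3,5,7,9,11\}$ is a prime power, so the reduction of $y$ modulo $N$ is realizable by \cref{thm:signed_Hall}. If $n\geq6$, then $4\leq n/2+1$, so this reduction is realizable by \cref{prop:sparse}. In either case, \cref{lem:dictionary} provides an element $w\in W_n$ with $\Ent(w)=K$ whose displacement vector has the same number of nonzero entries as $y$.

This proves the first and last assertions. The second follows because every nonnegative integer is a sum of four squares, whereas $7$ is not a sum of three.
\end{proof}

\section{Future Work}\label{sec:future}

\subsection{Arbitrary Odd Orders}
Hall's theorem holds in every finite abelian group, but we have proved its signed analogue in full only for groups of prime-power order. Is every sequence realizable in every abelian group of odd order? \cref{prop:sparse,cor:p_subgroup} give partial evidence. A positive answer would extend \cref{cor:displacement} to all ranks. By \cref{rem:vanishing}, a proof cannot rely on \cref{lem:criterion} alone.

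\subsection{Algorithms}
The proof of \cref{prop:sparse} is constructive, and so is Hall's proof of his theorem. The proof of \cref{thm:signed_Hall} is not. It would be interesting to have an efficient procedure that finds the two half-systems, even when $G$ has prime order.

\subsection{Other Root Systems}
The half-systems of $\ZZ/(2n+1)\ZZ$ are the points of $(\ZZ/(2n+1)\ZZ)^n$ on which no root of type $C_n$ vanishes, and $2n+1$ is one more than the Coxeter number. This description makes sense for every crystallographic root system. One could ask in which types every point is a difference of two such regular points.

\end{document}
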